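\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal O}
\newcommand{\Pp}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Brill--Noether loci of any rank over $\nu$-gonal curves]{Irreducible components of Brill--Noether loci of bundles of any rank over $\nu$-gonal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi, Flamini and Kim classified the irreducible components of the Brill--Noether loci of stable bundles of rank $2$ and speciality $2$ on a general $\nu$-gonal curve. We classify the components in every rank in three situations: speciality $2$, in all degrees and on every curve; speciality $3$, in all degrees, on a general $\nu$-gonal curve; and arbitrary speciality, on a general $\nu$-gonal curve, in a range of slopes which is asymptotically the largest in which our list holds. In speciality $3$ a new two-parameter series appears, and the number of components can grow at least quadratically with the genus.
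\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\ge3$, and let $U^s_C(r,e)$ be the moduli space of stable bundles of rank $r$ and degree $e$ on $C$. The \emph{Brill--Noether locus} $B^k_{r,e}\subseteq U^s_C(r,e)$ is the determinantal subscheme defined by $h^0(E)\ge k$. The residual correspondence $E\mapsto\omega_C\otimes E^\vee$ identifies it with the locus of stable bundles of degree $d=r(2g-2)-e$ and speciality $h^1\ge k$. We put
$$\mu:=e/r,\qquad \chi:=e-r(g-1),\qquad \rho:=r^2(g-1)+1-k(k-\chi),$$
and we always assume
$$r\ge2,\qquad k\ge2,\qquad e\ge1,\qquad \chi<k.$$
For the other values of $e$ the locus is empty or is the whole moduli space. A component is \emph{regular} if it is generically smooth of the expected dimension $\rho$. A \emph{general $\nu$-gonal curve} is the source of a general cover $\pi:C\to\Pp^1$ of degree $\nu$, where $3\le\nu\le\frac{g+1}2$. We then write $A:=\pi^*\OO(1)$.

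Teixidor i Bigas \cite{T} found a criterion for the reducibility of $B^2_{2,e}$ on any curve. On a curve with general moduli, irreducibility results for $k\le3$ in any rank are in \cite{BGMN}. For special gonality one has the following.

\begin{theorem}[Choi--Flamini--Kim]\label{thm:CFK}
Let $C$ be a general $\nu$-gonal curve and $3\le e\le2g-2$. Then $B^2_{2,e}$ consists of a regular component and, exactly when $2\nu<e\le2g+1-2\nu$, of one more component, which is generically smooth of dimension $2g-2+e-2\nu$.
\end{theorem}

The classification for $2\nu<e\le g+1$, that is for $3g-5\le d\le4g-5-2\nu$, is the main theorem of \cite{CFK2}, which builds on \cite{CFK1}. The remaining degrees are treated in \cite{CFK3}, where the non-reducedness asserted in \cite{CFK2} for $e=g,\,g+1$ is also corrected. More recently, \cite{CFK4} constructs three kinds of components of $B^3_{2,e}$, in certain ranges of $g$, $\nu$ and $e$.

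Our purpose is to obtain complete lists in every rank. For a vector bundle $F$, let $B(F)\subseteq U^s_C(r,e)$ be the closure of the set of stable bundles which contain $F$ as a subsheaf. For a family $S$ of bundles, define $B(S)$ in the same way, letting $F$ vary in $S$. All components below have this form. The general member of each is a general extension
\begin{equation}\label{eq:ext}
0\to F\to E\to Q\to0,
\end{equation}
in which $F$ is the subsheaf generated by $H^0(E)$.

The first result has no hypothesis on the curve, the rank or the degree.

\begin{theorem}\label{thm:two}
On any curve $C$ of genus $g\ge3$, the irreducible components of $B^2_{r,e}$ are exactly the following.
\begin{enumerate}
\item[(i)] The regular component $B(\OO_C^{\oplus2})$, which is present unless $r=2$ and $e\le2$.
\item[(ii)] The loci $B(W)$, where $n<\mu$ and $W$ is a component of $W^1_n(C)$ whose general member is a complete base-point-free pencil, such that
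$$\eps_W:=\dim W+3-\chi-rn\ge0.$$
The dimension of $B(W)$ is $\rho+\eps_W$. It is a generically smooth component if and only if $W$ is a generically smooth component of $W^1_n(C)$.
\end{enumerate}
On a general $\nu$-gonal curve the only possible component of type (ii) is $B(A)$. It occurs exactly when $r\nu<e\le r(g-1-\nu)+3$, and it is generically smooth.
\end{theorem}

For three sections we also need the bundles $F_\varphi:=\varphi^*T_{\Pp^2}(-1)$ attached to morphisms $\varphi:C\to\Pp^2$. Let $S_{\rm net}$ be the family of those for which $\deg\varphi^*\OO(1)=e$ and a general fibre of $\pi$ spans the plane. Let $S_{m,n}$ be the family of those for which $\deg\varphi^*\OO(1)=n+m\nu$, a general fibre of $\pi$ spans a line, and these lines define a map $\Pp^1\to(\Pp^2)^\vee$ of degree $m$. In the second case $F_\varphi$ is an extension of $A^m$ by a line bundle of degree $n$.

\begin{theorem}\label{thm:three}
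Let $C$ be a general $\nu$-gonal curve. All irreducible components of $B^3_{r,e}$ are generically smooth, and they are exactly the following.
\begin{enumerate}
\item[(i)] $B(\OO_C^{\oplus3})$, of dimension $\rho$, if $r\ge4$, or if $r=3$ and $e\ge4$.
\item[(ii)] $B(A\oplus\OO_C)$, of dimension $\rho+5-\chi-r\nu$, if $\mu>\nu$ and $\chi+r\nu\le5$.
\item[(iii)] $B(A^2)$, of dimension $\rho+2(4-\chi-r\nu)$, if $\mu>2\nu$ and $\chi+r\nu\le4$.
\item[(iv)] The components of $B(S_{\rm net})$, if $r=2$ and either $e\ge g+2$, or $\nu\ge4$ and $\rho\ge0$. This locus is non-empty of pure dimension $\rho$, and it is irreducible if $\rho>0$.
\item[(v)] The components of $B(S_{m,n})$, for all integers $m\ge1$ and $n$ such that
\begin{gather}
2n+m\nu\ge g+2,\qquad n<\mu,\qquad n+m\nu<2\mu\ \text{ (or $\le2\mu$, if $r=2$)},\label{eq:mn}\\
\eps_{m,n}:=g+1-e-m(\nu-3)+(r-2)(g-1-n-m\nu)\ge0.\label{eq:emn}
\end{gather}
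This locus is non-empty of pure dimension $\rho+\eps_{m,n}$, and it is irreducible if $2n+m\nu>g+2$.
\end{enumerate}
\end{theorem}

In rank one, the components of $W^{k-1}_e(C)$ belong to at most $k$ splitting types \cite{Lar}. The series (v) has no such bound.

\begin{corollary}\label{cor:many}
Fix $r\ge2$, $\nu\ge3$ and a real number $z$ with $\frac13<z<\frac13+\frac1{r\nu}$. There is $\kappa>0$ such that, for $g$ large and $e=\lfloor rzg\rfloor$, the locus $B^3_{r,e}$ of a general $\nu$-gonal curve has at least $\kappa g^2$ irreducible components.
\end{corollary}

Now let $k$ be arbitrary. For $1\le s\le\min\{k,r\}$, let $P_s$ be the balanced bundle of rank $s$ and degree $k-s$ on $\Pp^1$, so that $h^0(P_s)=k$. Its largest summand has degree $a_s:=\lceil k/s\rceil-1$. Put $B_s:=B(\pi^*P_s)$.

\begin{theorem}\label{thm:all}
Let $C$ be a general $\nu$-gonal curve, $k\ge3$ and $q:=\min\{k,r+1\}$.
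\begin{enumerate}
\item[(i)] Assume $\min\{k,r\}<g$ and $\mu<\frac{g+2}q$. The irreducible components of $B^k_{r,e}$ are exactly the loci $B_s$ for which $\mu>a_s\nu$ and, in case $s=r$,
$$e\ge\nu(k-r)+r+\max\{1,\ r\lceil k/r\rceil-k\}.$$
They are distinct and generically smooth, and $\dim B_s=\rho+(k-s)(k+s-\chi-r\nu)$.
\item[(ii)] Fix $r,k,\nu$. For every large $g$ there is a degree $e$ with $\mu<\frac{g+2}q+(k+1)\nu+3$ such that $B^k_{r,e}$ has a component different from all the $B_s$.
\end{enumerate}
\end{theorem}

\begin{remark}
(i) Theorem \ref{thm:two} contains Theorem \ref{thm:CFK}. For $r=2$, the inequality $\eps_W\ge0$ is the one in \cite{T}.

(ii) For $r=2$, the components constructed in \cite{CFK4} are those in Theorem \ref{thm:three}(ii)--(iv). The interval $\frac23g+2\le e\le g+2$ is marked there as unresolved for small $\nu$. Theorem \ref{thm:three} settles it, and adds the series (v). For example, if $\nu=3$ and $e=g+1$, there are $g^2/24+O(g)$ pairs $(m,n)$, all giving regular components. By (iv), the boundary case $(g,\nu)=(9,3)$ should be omitted from \cite[Main Theorem (E-ii)]{CFK4}.

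(iii) If $\min\{k,r\}\ge g$, the slope bound in Theorem \ref{thm:all}(i) forces $\mu<2$, a range treated in \cite{BGN,Me}. For $k\ge4$ we do not classify the components above the slope bound.
\end{remark}

Sorting bundles by the subsheaf generated by their sections is a standard method; see \cite{T,BGN,BGMN}. We combine it with two facts on the general extension \eqref{eq:ext} of a \emph{given} bundle $F$, one on cohomology and one on stability. They reduce the problem to globally generated bundles, which we study through the results of \cite{Lar,LLV} on line bundles.

\section{Preliminaries}\label{S:pre}

Every component of $B^k_{r,e}$ has dimension at least $\rho$. If $h^0(E)=k$, the \emph{evaluation sequence} of $E$ is
$$0\to M\to H^0(E)\otimes\OO_C\to F\to0,\qquad F\subseteq E.$$
The tangent space to $B^k_{r,e}$ at $E$ is the annihilator of the image of the Petri map, whose kernel is $H^0(M\otimes\omega_C\otimes E^\vee)$. Hence
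\begin{equation}\label{eq:tan}
\dim T_EB^k_{r,e}=\rho+h^1(M^\vee\otimes E).
\end{equation}

We write $\mu_{\max}$ and $\mu_{\min}$ for the extreme Harder--Narasimhan slopes. Clifford's theorem for semistable bundles \cite[Theorem 2.1]{BGN} and Riemann--Roch, applied to the Harder--Narasimhan factors of a bundle $\mathcal V$, give
\begin{equation}\label{eq:cliff}
h^0(\mathcal V)\le\rk\mathcal V\cdot\max\{x/2+1,\ x-g+1\}\qquad\text{if }x\ge\max\{0,\mu_{\max}(\mathcal V)\}.
\end{equation}

On any smooth projective curve, the stack $\Coh$ of coherent sheaves $Q$ of given rank and degree is smooth and irreducible, of dimension $-\chi(Q,Q)$ \cite[Appendix]{Ho}. In positive rank its general member is locally free, and on $\Pp^1$ it is \emph{balanced}: the degrees of its summands differ by at most one. The stack of short exact sequences with subsheaf $F$ and quotient $Q$ of given ranks and degrees is a vector bundle stack over $\Coh\times\Coh$, of relative dimension $-\chi(Q,F)$ \cite[\S3]{GHS}. In particular this projection is smooth, with irreducible fibres.

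It follows that, for $0<j<q$ and $m\ge0$, the locally free quotients of $\OO_{\Pp^1}^{\oplus q}$ of rank $j$ and degree $m$ form an irreducible variety of dimension $qm+j(q-j)$. At its general point both kernel and quotient are balanced.

Let $F$ be a bundle on a smooth projective curve, and choose $t$ very general lines in fibres of $F$, over very general points. If a subbundle $F_1$ contains $t_1$ of them, then
\begin{equation}\label{eq:lines}
t_1\cdot\rk(F/F_1)\le\dim\Hom(F_1,F/F_1).
\end{equation}
Indeed, the $t_1$-tuples of lines lying in some member of a $D$-dimensional component of the Quot scheme depend on at most $D+t_1\rk F_1$ parameters, and $D$ is at most the right-hand side.

Finally, we recall the results in rank one.

\begin{theorem}\label{thm:HBN}
Let $C$ be a general $\nu$-gonal curve.
\begin{enumerate}
\item[(a)] For every line bundle $L$, the natural map $H^1(\OO_C)\to\Ext^1(\pi_*L,\pi_*L)$ is surjective.
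\item[(b)] Let $\mathcal V$ be a bundle of rank $\nu$ on $\Pp^1$ and $u=\dim\Ext^1(\mathcal V,\mathcal V)$. The locus $\{L:\pi_*L\cong\mathcal V\}$ is non-empty if and only if $u\le g$. It then has pure dimension $g-u$, and it is irreducible if $u<g$.
\item[(c)] If $0\le b(\nu-1)\le g$, then $h^0(A^b)=b+1$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) are \cite[Theorem 1.2 and \S4]{Lar}, except for the irreducibility, which is proved in \cite{LLV}. Part (c) is due to Ballico \cite{Ba}.

\section{Components via extensions}\label{S:ext}

In this section $C$ is any curve of genus $g\ge3$.

\subsection{The general bundle containing a given one}
Let $S$ be an irreducible variety parametrizing bundles $F$ of rank $s\le r$ and degree $f$, with $f\le e$ if $s=r$. Let $\mathcal X_S$ be the stack of sequences \eqref{eq:ext} with $F$ in $S$ and $E$ a vector bundle of rank $r$ and degree $e$. We write $\mathcal X_F$ when $S$ is a point. By \S\ref{S:pre}, $\mathcal X_S$ is irreducible and smooth over $S$, and
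\begin{equation}\label{eq:dimX}
\dim\mathcal X_S=\dim S-\chi(Q,E).
\end{equation}
So $B(S)$ is non-empty exactly when the general $E$ is stable, and it is then irreducible. By \emph{a general $E\supset F$} we mean a general point of $\mathcal X_F$.

If $s<r$, the general $Q$ is locally free. If $s=r$, the general $E$ is the elementary transformation of $F$ along $t=e-f$ general lines. A subbundle $F_1\subset F$ containing exactly $t_1$ of these lines has saturation of degree $\deg F_1+t_1$ in $E$.

The next lemma uses elementary transformations in the manner of \cite{Lau}.

\begin{lemma}\label{lem:max}
For any line bundle $L$, a general $E\supset F$ satisfies
$$h^0(E\otimes L)=\max\{h^0(F\otimes L),\ \chi(E\otimes L)\}.$$
\end{lemma}

\begin{proof}
The inequality $\ge$ always holds, so one example suffices. Start with $E_0=F\oplus Q_0$, where $Q_0$ has rank $r-s$ and is so negative that $h^0(Q_0\otimes L)=0$ and $\deg E_0\le e$. Define $E_{i+1}\supset E_i$ by $E_{i+1}^\vee=\ker(E_i^\vee\to\mathbb C_p)$. If $h^1(E_i\otimes L)>0$, choose $p$ and the functional so that it does not kill some section of $\omega_C\otimes L^{-1}\otimes E_i^\vee$. Then $h^1$ drops by one and $h^0$ is unchanged. Once $h^1$ vanishes it stays zero. Stop when the degree is $e$.
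\end{proof}

For general $F$, the stability of general extensions is Lange's conjecture, proved in \cite{RT}; see also \cite[Th\'eor\`eme A.5]{Me} for elementary transformations. We need a statement which allows special and unstable $F$.

\begin{lemma}\label{lem:stab}
Assume $\eta:=\mu-\mu_{\max}(F)>0$. A general $E\supset F$ is stable in each of the following cases:
$$\text{\rm(a) } s<\min\{r,g\};\qquad\text{\rm(b) }\eta>2;\qquad\text{\rm(c) } r=s=2\text{ and }e-f\ge3.$$
\end{lemma}

\begin{proof}
Suppose not. Then every $E\supset F$ has a semistable subbundle $0\ne E_1\ne E$ with $\mu(E_1)\ge\mu_{\max}(E/E_1)$, and hence $\mu(E_1)\ge\mu$. Some irreducible family of such subbundles, in a relative Quot scheme, dominates a smooth chart of $\mathcal X_F$. By generic smoothness, at its general point $E_1$ extends along every first order deformation of $F\hookrightarrow E$ with $F$ fixed.

The classes of these deformations form the image of $\Ext^1(Q,E)$ in $\Ext^1(E,E)$. So the map $\Ext^1(Q,E)\to\Ext^1(E_1,E/E_1)$ is zero, and so is its Serre dual
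$$\Hom(E/E_1,E_1\otimes\omega_C)\to\Hom(E,Q\otimes\omega_C).$$
Thus every map $E/E_1\to E_1\otimes\omega_C$ has image in $F_1\otimes\omega_C$, where $F_1=F\cap E_1$.

Let $E_2$ be the last Harder--Narasimhan quotient of $E/E_1$, and put $\delta=\mu(E_1)-\mu(E_2)\ge0$. We have shown that
$$H^0(\omega_C\otimes E_2^\vee\otimes E_1)=H^0(\omega_C\otimes E_2^\vee\otimes F_1).$$
The left side is non-zero by Riemann--Roch. The bundle on the right has maximal slope at most $2g-2+\delta-\eta$, so this number is non-negative. With $r_1=\rk E_1$ and $s_1=\rk F_1$, Riemann--Roch and \eqref{eq:cliff} give
$$r_1(g-1+\delta)\le s_1\bigl(g-1+\max\{1+\tfrac{\delta-\eta}2,\ \delta-\eta\}\bigr).$$
In case (b) the maximum is less than $\delta$, contradicting $s_1\le r_1$. In case (a), $F_1$ is saturated in $E_1$ because $Q$ is locally free, and $F_1\ne E_1$ because $\eta>0$. So $(s_1+1)(g-1+\delta)<s_1(g+\delta)$. This gives $s_1>g-1$, contradicting $s<g$.

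In case (c), let $F_1\subset F$ be a line subbundle whose saturation has degree at least $\mu$. Suppose it contains $t_1$ of the $t\ge3$ lines; then $t_1\ge1$, since $\eta>0$. The line bundle $F_1^{-1}\otimes(F/F_1)$ has degree $\sigma=f-2\deg F_1$, and $2t_1\ge\sigma+t$. By \eqref{eq:lines} it has at least $t_1\ge\max\{1,\sigma,(\sigma+3)/2\}$ sections. This contradicts \eqref{eq:cliff}.
\end{proof}

\subsection{A criterion for components}
Consider sequences of vector bundles $0\to M\to\OO_C^{\oplus k}\to F\to0$, viewed as points of a Quot scheme. We call such a quotient \emph{complete} if $\mathbb C^k\to H^0(F)$ is an isomorphism; this is an open condition. An \emph{admissible family} is an irreducible variety $S$ mapping injectively onto a $GL_k$-invariant set of such quotients, whose general point is complete. We put
$$\eps(S):=\dim S-\chi(M^\vee\otimes E)=\dim S-(k-s)\chi-rf .$$

\begin{proposition}\label{prop:key}
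Let $S$ be an admissible family with $B(S)\ne\emptyset$, and let $E\in B(S)$ be general.
\begin{enumerate}
\item[(a)] One has $h^0(E)=k$, the evaluation sequence of $E$ is a general point of $S$, and $\dim B(S)=\rho+\eps(S)$. In particular, disjoint families give distinct loci.
\item[(b)] Suppose that, at a general point of $S$, $M$ is a direct sum of copies of one line bundle. Then
$$\dim T_EB^k_{r,e}=\rho+\max\{0,\ h^0(M^\vee\otimes F)-\chi(M^\vee\otimes E)\}.$$
If moreover $h^0(M^\vee\otimes F)=\dim S$, then $B(S)$ is a component of $B^k_{r,e}$ if and only if $\eps(S)\ge0$, and it is then generically smooth.
\item[(c)] Suppose that finitely many admissible families contain all complete quotients of rank $\le r$ and degree $\le e$. Then every component of $B^k_{r,e}$ equals $B(S')$ for one of these families $S'$, and $\eps(S')\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Lemma \ref{lem:max} and $\chi<k$, a general point of $\mathcal X_S$ has $H^0(E)=H^0(F)=\mathbb C^k$. Such a point amounts to $E$ with a basis of $H^0(E)$, and it has no automorphisms. So the general fibre of $\mathcal X_S\dashrightarrow B(S)$ has dimension $k^2-1$. Now use \eqref{eq:dimX} and
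$$-\chi(Q,E)=r^2(g-1)+k\chi-\chi(M^\vee\otimes E).$$

(b) The formula follows from \eqref{eq:tan} and Lemma \ref{lem:max}. Under the further hypothesis, $\eps(S)\ge0$ gives $\dim T_EB^k_{r,e}=\dim B(S)$, while $\eps(S)<0$ gives $\dim B(S)<\rho$.

(c) Any $E'\in B^k_{r,e}$ has a subsheaf $F'$ with $h^0(F')=k$, obtained by passing repeatedly to subsheaves of colength one. By Lemma \ref{lem:max}, $E'$ is a limit of bundles containing $F'$ and having exactly $k$ sections. Each stable bundle with exactly $k$ sections lies in one of the loci $B(S')$, by its evaluation sequence. So these finitely many irreducible closed subsets cover $B^k_{r,e}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:two} on an arbitrary curve}
A complete quotient of $\OO_C^{\oplus2}$ is either $\OO_C^{\oplus2}$ itself or a complete base-point-free pencil.

In the first case $M=0$, so $B(\OO_C^{\oplus2})$ is a regular component whenever it is non-empty. By Lemma \ref{lem:stab}(a),(c), it is non-empty if $r\ge3$ or $e\ge3$. If $r=2$ and $e\le2$, the general $E\supset\OO_C^{\oplus2}$ is decomposable.

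The pencils $N$ in a component $W$ of $W^1_n(C)$ as in (ii) give an admissible family of dimension $\dim W+3$, with $M=N^{-1}$ and $\eps=\eps_W$. By Lemma \ref{lem:stab}(a), $B(W)\ne\emptyset$ if and only if $n<\mu$. By Proposition \ref{prop:key}(c), every component is on the list.

Conversely, assume $n<\mu$ and $\eps_W\ge0$. Then $B(W)\not\subseteq B(\OO_C^{\oplus2})$, since these loci are distinct and $\dim B(W)\ge\rho$. Suppose $B(W)\subseteq B(W')$, with $W'$ also as in (ii). As $W'$ is projective, every member of $B(W')$ contains some $N'\in W'$. A general $E\in B(W)$ has two sections, and they generate a saturated subsheaf $N$ which is general in $W$. Hence $N\subseteq N'$, so $N=N'$ and $W=W'$. Thus $B(W)$ is a component.

The base-point-free pencil trick gives $\dim T_NW^1_n(C)=h^0(N^2)-3$. So Proposition \ref{prop:key} yields
$$\dim T_EB^2_{r,e}-\dim B(W)=\dim T_NW^1_n(C)-\dim W.$$
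This proves (i) and (ii). The last assertion of the theorem is proved in \S\ref{ss:Bs}.\qed

\section{Globally generated bundles on a general $\nu$-gonal curve}\label{S:gen}

From now on $C$ is a general $\nu$-gonal curve. A quotient of $V\otimes\OO_C$ is \emph{pulled back} if it is the pull-back of a locally free quotient of $V\otimes\OO_{\Pp^1}$.

\subsection{Maps to projective space}
For $1\le j\le\nu$, let $\mathcal P_{j,m,f}$ be the relative Quot scheme of pairs $(L,G)$, where $L\in\Pic^f(C)$ and $G\subseteq\pi_*L$ has rank $j$ and degree $m$. Put $R=\pi_*L/G$ and
\begin{equation}\label{eq:tau}
\tau:=g+\chi(G,R)=jf-m\nu-(j-1)(g+j).
\end{equation}

\begin{lemma}\label{lem:P}
\begin{enumerate}
\item[(a)] If $\mathcal P_{j,m,f}$ is non-empty, it is smooth of pure dimension $\tau$; in particular $\tau\ge0$.
\item[(b)] At the general point of each component, $G$ is balanced, $R$ is a balanced bundle if $j<\nu$, and $\pi^*G\to L$ is surjective if $j\ge2$.
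\item[(c)] Assume $j<\nu$, $m\ge0$ and $\chi(R)\le0$. Then $\mathcal P_{j,m,f}$ is non-empty if $\tau\ge0$, and irreducible if $\tau>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{thm:HBN}(a), $L\mapsto\pi_*L$ is a smooth morphism from $\Pic^f(C)$ to the stack of bundles on $\Pp^1$. By base change, $\mathcal P_{j,m,f}$ is smooth over the stack of short exact sequences on $\Pp^1$, and so over $\Coh\times\Coh$. This gives (a) and the balancedness in (b). The pairs for which $\pi^*G\to L$ is not surjective come from $\mathcal P_{j,m,f-1}\times C$, which has dimension $\tau-j+1$. This completes (b).

In (c), if $G$ and $R$ are balanced, the summands of $G$ have non-negative degree and those of $R$ have negative degree. Hence $\Hom(G,R)=\Ext^1(R,G)=0$. The dense open set where $G$ and $R$ are balanced therefore maps bijectively onto $\{L:\pi_*L\cong G\oplus R\}$. Apply Theorem \ref{thm:HBN}(b), with $u=-\chi(G,R)=g-\tau$.
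\end{proof}

Let $\dim V=q$, and let $V^\vee\otimes\OO_C\to L$ be a surjection onto a line bundle of degree $f$. Its \emph{type} is the pair $(j,m)$ formed by the rank and the degree of the image $G$ of $V^\vee\otimes\OO_{\Pp^1}\to\pi_*L$. Thus $m\ge0$, and $m=0$ if $j=q$. The surjection is pulled back if and only if $j=1$.

The surjections of type $(j,m)$ are parametrized by a variety $S^q_{j,m,f}$. It is open in a projective bundle, with fibre $\Pp\Hom(V^\vee,H^0(G))$, over an open subset of $\mathcal P_{j,m,f}$. If non-empty, it is therefore smooth, and
\begin{equation}\label{eq:dimS}
\dim S^q_{j,m,f}=\tau+q(m+j)-1.
\end{equation}

By duality these surjections correspond to the quotients of corank one, namely $F=(V\otimes\OO_C)/L^{-1}$. Put $H=(V\otimes\OO_{\Pp^1})/G^\vee$ and $N=\pi^*G^\vee/L^{-1}$. There is an exact sequence of bundles
\begin{equation}\label{eq:NFH}
0\to N\to F\to\pi^*H\to0,\qquad\rk N=j-1,\quad\deg N=f-m\nu .
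\end{equation}
It has two properties.
\begin{enumerate}
\item[(P1)] \emph{A quotient of $F$ which is pulled back, as a quotient of $V\otimes\OO_C$, is a quotient of $\pi^*H$.} Indeed, if it is $\pi^*H'$, then $H'^\vee\to\pi_*L$ vanishes by adjunction, so $H'^\vee\subseteq H^\vee$.
\item[(P2)] $H^1(N\otimes L)=0$. Indeed, this group is the cokernel of the composite $H^1(\OO_C)\to\Ext^1(\pi_*L,\pi_*L)\to\Ext^1(G,\pi_*L)$, and both maps are surjective.
\end{enumerate}

\begin{lemma}\label{lem:slope}
A locally free quotient $V\otimes\OO_C\to F$ of rank $s$ with $(s+1)\mu_{\max}(F)<g+2$ is pulled back.
\end{lemma}

\begin{proof}
Otherwise the map to the Grassmannian separates two points $p,p'$ of some fibre of $\pi$; that is, the kernels $M_p,M_{p'}\subset V$ differ. A general subspace $V'\subseteq V$ of dimension $s+1$ generates $F$ and meets these kernels in distinct lines. So $V'\otimes\OO_C\to F$ has corank one and is not pulled back, and its type has $j\ge2$. By \eqref{eq:tau} and \eqref{eq:NFH}, the inequality $\tau\ge0$ reads $f+\mu(N)\ge g+j$. But $f+\mu(N)\le(s+1)\mu_{\max}(F)$.
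\end{proof}

The next lemma produces the new components.

\begin{lemma}\label{lem:new}
Let $q\ge3$, $b\ge1$, $m=(q-2)b$ and $f=n+m\nu$. Assume
$$\tau=2n+m\nu-g-2\ge0\qquad\text{and}\qquad f+b\nu\le g+1+qb.$$
Then $S^q_{2,m,f}$ is non-empty, and it is irreducible if $\tau>0$. At the general point of each component:
\begin{enumerate}
\item[(a)] $H\cong\OO(b)^{\oplus(q-2)}$ and $h^0(F\otimes L)=\dim S^q_{2,m,f}$;
\item[(b)] $V\otimes\OO_{\Pp^1}\to\pi_*F$ is injective, and $V=H^0(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\chi(R(b))=f+b\nu-g-1-qb\le0$. Lemma \ref{lem:P} gives the first assertion, since a globally generated bundle of rank $2$ on $\Pp^1$ is generated by $q$ general sections. At a general point $R$ is balanced, so $h^0(R(b))=0$. By \S\ref{S:pre}, $H$ is balanced too, so $H\cong\OO(b)^{\oplus(q-2)}$. From \eqref{eq:NFH} and (P2) we get
$$h^0(F\otimes L)=\chi(N\otimes L)+(q-2)h^0(G(b))=\tau+3+(q-2)(m+2+2b).$$
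This equals \eqref{eq:dimS}, which proves (a).

Since $2(f+b\nu)=\tau+g+2+qb\nu$, the hypotheses give $qb(\nu-2)\le g$. Hence $b(\nu-1)\le g$ and $h^0(A^b)=b+1$. The sequence $0\to G^\vee\to V\otimes\OO_{\Pp^1}\to H\to0$ maps to the push-forward of \eqref{eq:NFH}. As $G$ has rank $2$, we have $G^\vee\cong G(-m)$ and $N\cong L\otimes A^{-m}$, and the map $G^\vee\to\pi_*N$ is the twist of the inclusion $G\subset\pi_*L$. Its cokernel $R(-m)$ has no sections. The map $H\to\pi_*\pi^*H$ is split injective, and its cokernel has no sections because $h^0(A^b)=b+1$. So the middle map is injective, with a cokernel without sections. This proves (b).
\end{proof}

\subsection{The loci $B_s$}\label{ss:Bs}
Let $S_s$ be the family of pull-backs of the locally free quotients of $\OO_{\Pp^1}^{\oplus k}$ of rank $s$ and degree $k-s$. It is irreducible of dimension $k^2-s^2$. At its general point $F=\pi^*P_s$ and $M=(A^{-1})^{\oplus(k-s)}$. Thus $B(S_s)=B_s$, and
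\begin{equation}\label{eq:es}
\eps(S_s)=(k-s)(k+s-\chi-r\nu).
\end{equation}
If a pulled back quotient $\pi^*P$ is complete, then $h^0(P)=k$, so it belongs to some $S_s$.

\begin{lemma}\label{lem:Bs}
Assume $(a_s+1)(\nu-1)\le g$ and $B_s\neq\emptyset$. Then $B_s$ is a component of $B^k_{r,e}$ if and only if $\eps(S_s)\ge0$. It is then generically smooth of dimension $\rho+\eps(S_s)$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:HBN}(c), $S_s$ is admissible and $h^0(M^\vee\otimes F)=(k-s)h^0(P_s(1))=k^2-s^2$. Apply Proposition \ref{prop:key}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:two}]
Since $2(\nu-1)\le g$, Lemmas \ref{lem:stab}(a) and \ref{lem:Bs} give the assertions on $B(A)=B_1$. Any other complete base-point-free pencil has type $(2,0)$. So any other $W$ has $\dim W=\tau=2n-g-2\ge0$. For $e\ge rn+1$ this gives $\eps_W\le-(r-1)(2n-g)-r<0$.
\end{proof}

If $s<\min\{r,g\}$, Lemma \ref{lem:stab}(a) shows that $B_s\ne\emptyset$ if and only if $\mu>a_s\nu$. The case $s=r$ requires one more condition.

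\begin{lemma}\label{lem:full}
Let $k\ge r$, and write $P:=P_r=\OO(a)^{\oplus(r-c)}\oplus\OO(a-1)^{\oplus c}$, where $a=a_r$ and $c=r\lceil k/r\rceil-k$. Put $t=e-\nu(k-r)$, and assume $e\le g+1$. Then $B_r\ne\emptyset$ if and only if $\mu>a\nu$ and $t\ge r+\max\{1,c\}$.
\end{lemma}

\begin{proof}
If $E\supset\pi^*P$ is stable, then $\mu>a\nu$, and hence $0=\dim\Hom(E,A^a)\ge r+c-t$. If $c=0$ and $t=r$, the general $E$ is $\bigoplus_iA^a(p_i)$, which is not stable. So the conditions are necessary.

Assume they hold. Let $E$ be the transformation of $\pi^*P$ along $t$ very general lines; these are also very general lines in fibres of $P$. If $E$ is not stable, there is a sequence of non-zero bundles $0\to E_1\to E\to E_2\to0$, of ranks $r_1,r,r_2$, with $\mu_{\min}(E_1)\ge\mu\ge\mu_{\max}(E_2)$.

The image $F_2$ of $\pi^*P$ in $E_2$ is generated by $H^0(P)$, and $(r_2+1)\mu_{\max}(F_2)\le r\mu<g+2$. By Lemma \ref{lem:slope}, $F_2=\pi^*P_2$ for a quotient bundle $P_2=P/P_1$. Let $t_1$ be the number of lines in $P_1$, and put $t_2=t-t_1$ and $b_i=ar_i-\deg P_i$. Then
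$$b_1\ge0,\qquad b_1+b_2=c,\qquad\mu(E_i)=a\nu+(t_i-\nu b_i)/r_i .$$
Since $\Hom(E_1,A^a)=0$, we have $t_1\ge\dim\Hom(P_1,\OO(a))$. Since $P$ is balanced, $\Ext^1(P_1,P_2)=0$, and \eqref{eq:lines} gives $t_1r_2\le\chi(P_1,P_2)$. Together these say
\begin{equation}\label{eq:t1}
r_1+b_1\le t_1\le r_1+b_1-r_1b_2/r_2 .
\end{equation}
So $b_2\le0$. If $b_2<0$, then $P_2$ contains $\OO(a+a')$ with $a'=\lceil-b_2/r_2\rceil\ge1$. By \eqref{eq:t1},
$$a'\nu\le\mu_{\max}(E_2)-a\nu\le\mu(E_1)-a\nu\le1-b_2/r_2\le1+a',$$
which is impossible as $\nu\ge3$. Hence $b_2=0$, $b_1=c$ and $t_1=r_1+c$. Now $\mu(E_2)\le\mu(E_1)$ gives $t_2/r_2\le1-(\nu-1)c/r_1$. Thus $t\le r+c$, with strict inequality if $c>0$. This contradicts the hypothesis on $t$.
\end{proof}

\section{Proof of Theorem \ref{thm:three}}

Let $k=3$. A complete quotient either lies in some $S_s$, or has rank $1$ or $2$ and comes from a point of $S^3_{2,m,f}$ or $S^3_{3,0,f}$. By Lemma \ref{lem:P}(a) and \eqref{eq:dimS}, when the latter varieties are non-empty we have
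\begin{align}
\dim S^3_{2,m,f}&=2f-g+3-m(\nu-3),& 2f-m\nu&\ge g+2,\label{eq:j2}\\
\dim S^3_{3,0,f}&=3f-2g+2,& 3f&\ge2g+6.\label{eq:j3}
\end{align}
Viewed as families of rank $2$ quotients, $S^3_{2,m,n+m\nu}$ and $S^3_{3,0,e}$ are the families $S_{m,n}$ and $S_{\rm net}$ of the Introduction. By Proposition \ref{prop:key}(c), it suffices to examine all these families in turn.

\subsection{The components $B_1$, $B_2$, $B_3$}
For $r\ge4$, $B_3$ is non-empty by Lemma \ref{lem:stab}(a). For $r=3$, since $g\ge5$, Lemma \ref{lem:full} shows that it is empty for $e\le3$ and non-empty for $e=4,5,6$. Twisting by effective divisors gives all larger $e$. By Lemma \ref{lem:stab}(a),(c), $B_2\neq\emptyset$ if and only if $\mu>\nu$, and $B_1\ne\emptyset$ if and only if $\mu>2\nu$.

The three families are admissible, since $2(\nu-1)\le g$, and Lemma \ref{lem:Bs} applies to $B_2$ and $B_3$. If $\mu>2\nu$ and $\eps(S_1)\ge0$, then $3\nu-g+1<4/r\le2$, so it applies to $B_1$ too. With \eqref{eq:es}, this gives (i)--(iii).

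\subsection{Other quotients of rank one give no component}
Let $S$ be an admissible component of one of the above families of rank one quotients $\OO_C^{\oplus3}\to L$, with $j\ge2$ and $B(S)\ne\emptyset$. Then $e\ge rf+1$. Completeness gives $h^0(G)=3$, so the type is $(3,0)$ or $(2,1)$. In the first case \eqref{eq:j3} gives
$$\eps(S)=3f-2g+2-2\chi-rf<(r-1)(2g-2-3f)<0.$$
In the second case \eqref{eq:j2} gives $\eps(S)=2f-g-\nu+6-2\chi-rf$, and so
\begin{equation}\label{eq:less}
\eps(S)-(5-\chi-r\nu)\le-(r-1)(2f-g-\nu)-r<0 .
\end{equation}
Let $E\in B(S)$ be general. Since $A$ is globally generated and $G=\OO(1)\oplus\OO$, the space $\Hom(A,E)=\Hom(A,L)$ has dimension one. So $E$ defines a point of $\mathcal X_A$, near which $\mathcal X_A\to U^s_C(r,e)$ is injective. By \eqref{eq:dimX}, $\dim\mathcal X_A=r^2(g-1)+\chi-r\nu$.

Locally on $\mathcal X_A$, the cohomology of the universal bundle is computed by a map of vector bundles $K^0\to K^1$ with $\rk K^0-\rk K^1=\chi$. Its kernel contains the rank $2$ subbundle given by $H^0(A)$. The locus $h^0\ge3$ is where $K^0/H^0(A)\to K^1$ is not injective, so it has codimension at most $3-\chi$ at each of its points. Therefore
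$$\dim_EB^3_{r,e}\ge r^2(g-1)+2\chi-r\nu-3=\rho+5-\chi-r\nu.$$
By \eqref{eq:less} this exceeds $\dim B(S)$. So $B(S)$ is not a component.

\subsection{The loci $B(S_{m,n})$}
For a quotient of rank $2$ we have $M=L^{-1}$ and
\begin{equation}\label{eq:chiEL}
\chi(E\otimes L)=(3f-2g+2)+(2\mu-f)+(r-2)(\mu+f-g+1).
\end{equation}
Let $S$ be a component of $S^3_{2,m,f}$, and put $n=f-m\nu$. By \eqref{eq:j2} and \eqref{eq:chiEL}, $\eps(S)=\eps_{m,n}$. If $S$ is admissible and $B(S)$ is a component, then \eqref{eq:emn} holds. So does \eqref{eq:mn}, by \eqref{eq:j2} and the stability of $E\supset F\supset N$.

Conversely, let $m\ge0$ and $n$ satisfy \eqref{eq:mn} and \eqref{eq:emn}. Then $\mu+f>n+f\ge g+2$, so \eqref{eq:chiEL} gives
$$0\le\eps_{m,n}\le g+1-2\mu-m(\nu-3).$$
In particular $2n<2\mu\le g+1$, which forces $m\ge1$. Also $f\le2\mu\le g+1-m(\nu-3)$. Hence Lemma \ref{lem:new} applies with $q=3$ and $b=m$. It shows that $S_{m,n}$ is non-empty, that it is irreducible if $2n+m\nu>g+2$, and that each of its components $S$ is admissible with $h^0(M^\vee\otimes F)=\dim S$. By Proposition \ref{prop:key}(b), item (v) follows once we know that $B(S)\neq\emptyset$.

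By Lemma \ref{lem:slope} and (P1), any quotient line bundle of $F$ of degree at most $\frac{g+1}2$ equals $F/N$. Since $f\le g+1$, it follows that $\mu_{\max}(F)=\max\{n,f/2\}$. If $r\ge3$, this is less than $\mu$, and Lemma \ref{lem:stab}(a) applies.

If $r=2$, a destabilizing quotient of $E\supset F$ induces a quotient line bundle of $F$ of degree at most $\mu\le\frac{g+1}2$. So the destabilizing subbundle is the saturation of $N$. For general $E$ this saturation is $N$ itself, and $n<\mu$. Hence the general $E$ is stable.

\subsection{The regular components in rank two}
It remains to consider rank $2$ quotients of type $(3,0)$. Here $H=0$ and $N=F$. By (P2) and \eqref{eq:j3}, $h^0(F\otimes L)=\dim S^3_{3,0,f}$. If $B(S)\ne\emptyset$, then $2\mu\ge f$, and so $\mu+f\ge g+3$. By \eqref{eq:chiEL}, $\eps(S)\ge0$ then holds only if $r=2$ and $f=e$. In that case $E=F$ and $\eps(S)=0$. So Proposition \ref{prop:key}(b) and the next lemma complete the proof of Theorem \ref{thm:three}. Note that now $e\le2g$ and $\rho=3e-2g-6=\tau$.

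\begin{lemma}
Let $r=2$. The variety $S_{\rm net}$ is non-empty if and only if $e\ge g+2$, or $\nu\ge4$ and $\rho\ge0$. It is irreducible if moreover $\rho>0$. At the general point of each component, $F$ is stable and complete.
\end{lemma}

\begin{proof}
We have $\chi(R)=e-g-2$, and $V\to H^0(F)$ is injective since $h^0(L^{-1})=0$. By (P1), no quotient line bundle of $F$ is pulled back.

\emph{Case $e\le g+1$.} Then $\chi(R)<0$. So $R$ cannot be a torsion sheaf, and $\nu\ge4$ is necessary. For $\nu\geq 4$, Lemma \ref{lem:P} gives the assertions on existence and irreducibility, and shows that $V^\vee=H^0(L)$ at a general point. By Lemma \ref{lem:slope}, $F$ has no quotient line bundle of degree at most $e/2$, so it is stable.

Since $F\cong F^\vee\otimes L$, the space $H^0(F)$ is the kernel of $H^0(L)\otimes H^0(L)\to H^0(L^2)$. It has dimension $3$ unless $C$ maps onto a conic. In that case the map to the conic would have degree $e/2<\frac{g+2}2$. It would factor through $\pi$ by Lemma \ref{lem:slope}, contradicting $j=3$.

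\emph{Case $g+2\le e\le2g$.} For general $L$, the bundle $\pi_*L$ is balanced of rank $\nu\ge3$ with $\chi(L)\ge3$, so it contains $\OO^{\oplus3}$. By Lemma \ref{lem:P}(b), $S_{\rm net}\ne\emptyset$, and at the general point of each component $h^1(L)=h^1(R)=0$. The surjections $\OO_C^{\oplus3}\to L$ with $L$ non-special of degree $e$ form an irreducible variety $S'$, in which type $(3,0)$ is an open condition. So $S_{\rm net}$ is irreducible and has the same general point as $S'$.

For completeness it suffices to find one point of $S'$ with $h^0(F)\le3$. Take a general $L_0\in\Pic^{g+1}(C)$, which is a complete base-point-free pencil, and a general effective divisor $D$ of degree $e-g-1\le g-1$. Then $L=L_0(D)$ is non-special, and it has a section $\sigma$ which vanishes nowhere on $D$. For $V^\vee=H^0(L_0)\oplus\mathbb C\sigma$ we obtain $0\to\OO_C(D)\to F\to L_0\to0$. So $h^0(F)\le3$.

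Finally we count the non-stable $F$. Each has a quotient line bundle $L'$ of degree $f'\le e/2\le g$. The surjection $V\otimes\OO_C\to L'$ is not pulled back, so by \eqref{eq:j2} and \eqref{eq:j3} it depends on at most $2f'-g+3$ parameters. Once it is fixed, $F$ is determined by the line subbundle $L^{-1}$ of its kernel $M'$. The line bundle $L\otimes(M'/L^{-1})$ has degree $2e-f'$, so this subbundle depends on at most $\max\{g,\,2e-f'-g+1\}$ parameters. The total is at most
$$\max\{2f'+3,\ 2e+f'-2g+4\}<3e-2g+2=\dim S_{\rm net}.$$
Hence the general $F$ is stable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:many}]
Write $n=xg$ and $m\nu=yg$. Divide \eqref{eq:mn} and \eqref{eq:emn} by $g$ and let $g\to\infty$. The strict forms of the limiting inequalities are
$$2x+y>1,\quad x<z,\quad x+y<2z,\quad 1-rz-y\bigl(1-\tfrac3\nu\bigr)+(r-2)(1-x-y)>0.$$
At $x=y=\frac13$ the last expression is $\frac1\nu-r(z-\frac13)>0$. So all four hold on a small closed square around a point with $x=y$ slightly larger than $\frac13$. For large $g$, this square gives at least $\kappa g^2$ pairs $(m,n)$ as in Theorem \ref{thm:three}(v).
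\end{proof}

\section{Proof of Theorem \ref{thm:all}}

\subsection{The classification}
Let $E$ be stable with $h^0(E)=k$, and let $F\subseteq E$ be the subsheaf generated by its sections, of rank $s$. If $s=k$, then $F$ is trivial. Otherwise $s+1\le q$ and $\mu_{\max}(F)\le\mu<\frac{g+2}q$, so $F$ is pulled back by Lemma \ref{lem:slope}. In both cases $E\in B_s$. Such bundles $E$ are dense in $B^k_{r,e}$, by the proof of Proposition \ref{prop:key}(c). Hence $B^k_{r,e}$ is the union of the $B_s$.

The conditions in the statement are those for $B_s\ne\emptyset$. For $s<r$ this is Lemma \ref{lem:stab}(a). For $s=r$ we have $q\ge r$, so $e\le g+1$ and Lemma \ref{lem:full} applies.

It remains to check that Lemma \ref{lem:Bs} applies to each non-empty $B_s$, with $\eps(S_s)\ge0$. For $s=k$ this is clear. For $s<k$ we have $3\le\nu\le a_s\nu<\mu<\frac{g+2}3$. Hence $g\ge8$, and
$$(a_s+1)\nu<\mu+\nu<\tfrac23(g+2)<g-1 .$$
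So $(a_s+1)(\nu-1)\le g$ and $\chi+r\nu<0$. The components are distinct by Proposition \ref{prop:key}(a). This proves (i).

\subsection{Sharpness of the slope bound}
Put $b=\lceil\frac{g+2}{q\nu}\rceil$, $n=b\nu$, $m=(q-2)b$ and $f=(q-1)b\nu$. Then $\tau=qb\nu-g-2$ satisfies $0\le\tau<q\nu$, and $f+b\nu=g+2+\tau$. So Lemma \ref{lem:new} applies for large $g$. Let $S$ be a component of $S^q_{2,m,f}$ and let $F$ be its general member. By \eqref{eq:NFH}, $F$ is semistable of rank $q-1$ and slope $b\nu<\frac{g+2}q+\nu$. The degrees $e$ chosen below satisfy $\chi<k$ for large $g$.

Suppose $k\le r$, so that $q=k$. Take $e=rb\nu+1$. Then $B(S)\ne\emptyset$ by Lemma \ref{lem:stab}(a). The number $\chi(E\otimes L)=1+r(\tau+3)$ stays bounded, while $\dim S\to\infty$ with $g$. By Proposition \ref{prop:key}(b), $B(S)$ is a component for large $g$. It is not one of the $B_s$, because the evaluation sequence of its general member is not pulled back.

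Suppose $k>r$, so that $q=r+1$. By Lemma \ref{lem:stab}(b), $F$ is contained in a stable bundle $E_0$ of rank $r$ and slope $b\nu+3$. The stable bundle $E_1=E_0\otimes A^k$ contains $F$ and has at least $k$ sections. Take $e=\deg E_1$. Since $h^0(F)=r+1\le k$, there is a sheaf $F\subseteq F'\subseteq E_1$ with $h^0(F')=k$. A general $E\supset F'$ is stable, and $h^0(E)=k$ by Lemma \ref{lem:max}.

By Lemma \ref{lem:new}(b), $\pi_*E$ contains $\OO^{\oplus(r+1)}$, so it has at least $r+1$ summands of non-negative degree. Hence $h^0(E\otimes A^{-1})\le k-r-1$. On the other hand, by semicontinuity every member $E'$ of $B_s$ has $h^0(E'\otimes A^{-1})\ge k-s\ge k-r$. So $E$ lies in no $B_s$, and this proves (ii).\qed

\end{document}
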